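\documentclass{article}
\usepackage{amsfonts,amssymb,latexsym,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathsf E}
\newcommand{\Prob}{\mathsf P}
\newcommand{\K}{\mathcal K}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\widehat}
\newcommand{\w}{\widetilde}
\def\supp{\operatorname{supp}}
\def\sinc{\operatorname{sinc}}
\def\mes{\operatorname{mes}}
\def\dist{\operatorname{dist}}
\def\sgn{\operatorname{sgn}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\title{The Jackson constant in $L_p$ for $p>2$ and\\ multivariate Kantorovich--Kotelnikov operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best constant in Jackson's inequality for band-limited approximation in $L_p(\R^d)$, $2<p<\infty$, is studied. The classical lower bound $2^{-1/p}$ is shown to be never attained, whatever the step of the modulus of continuity. This is in contrast with the sharp inequalities of Korneichuk and Chernykh for $p=\infty$ and $p\le2$. If $\tau$ is the product of the exponential type and the step, then the constant equals $2^{-1/p}+\exp(-\frac{p}{p-2}\tau+O(\log\tau))$. Kantorovich--Kotelnikov operators with a nonnegative averaging kernel achieve this rate. For trigonometric polynomials of any degree, the constant is $2^{-1/p}$ if and only if the step is at least half of the period.
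\end{abstract}

\section{Introduction}

Given a dilation matrix $M$ with $m=|\det M|$, a band-limited function $\vp$, and an averaging kernel $\w\vp$, consider the Kantorovich--Kotelnikov operator
\begin{equation}\label{Q}
Q_j(f,\vp,\w\vp;x)=\sum_{k\in\Z^d}\Big(m^j\int_{\R^d}f(y)\,\w\vp(M^jy+k)\,dy\Big)\vp(M^jx+k),\qquad j\in\Z .
\end{equation}
Univariate series of this kind were introduced in~\cite{BBSV}, and the case of compactly supported $\vp$ is treated in~\cite{Jia}. For a wide class of band-limited $\vp$, Kolomoitsev and Skopina~\cite{KS} proved the estimate
\begin{equation}\label{KSest}
\|f-Q_j(f,\vp,\w\vp)\|_p\le C\,\omega_n(f,\|M^{-j}\|)_p ,
\end{equation}
where $\omega_n$ is the modulus of smoothness of order $n$ and $C$ is an unspecified constant. Further results of this type can be found in~\cite{KS2,Kol}.

Estimate~\eqref{KSest} is a constructive form of Jackson's theorem, and its proof relies on that theorem. It leads to two questions, already for $n=1$. How well can a band-limited function approximate $f$, compared with the modulus of continuity $\omega=\omega_1$ of $f$? Can the operators~\eqref{Q} reach this limit?

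The first question is the classical problem of the sharp Jackson inequality. We recall its history for $2\pi$-periodic functions. Let $E_{n-1}(f)_p$ be the error of best approximation by trigonometric polynomials of degree less than $n$. One looks for the least $K$ such that
\begin{equation}\label{Jack}
E_{n-1}(f)_p\le K\,\omega(f,\tau/n)_p\qquad\text{for all } f \text{ and } n .
\end{equation}
In 1967 Berdyshev~\cite{Ber} showed that, for every $\tau$,
\begin{equation}\label{Berd}
K\ge\max\{2^{-1/p},\,2^{1/p-1}\}.
\end{equation}
This bound is attained in the following three cases:
\begin{itemize}
\item $p=\infty$, $\tau=\pi$, for real continuous functions (Korneichuk~\cite{Korn}, 1962);
\item $p=2$, $\tau=\pi$ (Chernykh~\cite{Ch1}, 1967);
\item $1\le p<2$, $\tau=2\pi$ (Chernykh~\cite{Ch2}, 1992).
\end{itemize}
Chernykh's theorems were extended to $\T^d$ by Yudin~\cite{Yud} and Ivanov~\cite{Iv}; for $\R^d$ see~\cite{GI} and the references there. In the remaining range $2<p<\infty$, the expected sharp inequality is~\eqref{Jack} with $K=2^{-1/p}$ and some $\tau=\tau(p)$. It is true for $\tau=\pi n$, that is, when all translations are allowed (see~\cite{IS}). To the best of our knowledge, it has remained open whether it is true for any fixed $\tau$.

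In this paper we prove that it is not, and we find the true behavior of the constant. \emph{Let $2<p<\infty$, and let $\K_p(\tau)$ be the best constant in Jackson's inequality on $\R^d$, where $\tau$ is the product of the exponential type and the step of the modulus. Then $\K_p(\tau)>2^{-1/p}$ for every $\tau>0$, and}
\begin{equation}\label{intro}
\K_p(\tau)=2^{-1/p}+\exp\Big(-\frac{p}{p-2}\,\tau+O(\log\tau)\Big),\qquad\tau\to\infty
\end{equation}
(Theorem~\ref{thMain}). The exponent does not depend on the dimension, and it tends to infinity as $p$ decreases to $2$. The upper bound is realized by operators~\eqref{Q} with a nonnegative compactly supported $\w\vp$, for every dilation matrix (Theorem~\ref{thKK}). In this sense the second question has a positive answer. On the torus the result is exact: for every $n$, inequality~\eqref{Jack} holds with $K=2^{-1/p}$ if and only if $\tau\ge\pi n$ (Theorem~\ref{thTorus}). We also show that for each fixed $\tau$ the constant exceeds $1$ when $p$ is large (Corollary~\ref{coLarge}). We do not find the value of $\K_p(\tau)$ for a fixed $\tau$.

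The bound $2^{-1/p}$ comes from functions that live on a set of small measure. Our lower estimate uses a sparse cloud of positive and negative spikes, of density about $\eps$, placed on a background of height $A$. The signed density of the cloud has no low frequencies. The interaction of the cloud with the background gives a gain of order $\eps A$ at a cost of order $\eps^2+A^p$, and the gain can prevail precisely when $p>2$. The upper estimate rests on a stability version of a moment inequality, whose remainder accounts for the same two costs.

Section~2 fixes the notation. Section~3 contains two standard facts on Jackson constants. The four lemmas needed for the proofs are established in Section~4, and the main theorems in Section~5. Some consequences are collected in Section~6.

\section{Notation and basic facts}

We write $(x,y)$ and $|x|$ for the Euclidean inner product and norm, and we put $B_r=\{x\in\R^d:|x|\le r\}$ and $\T^d=\R^d/\Z^d$. The Fourier transform is $\h f(\xi)=\int f(x)e^{-2\pi i(x,\xi)}dx$, and $\langle f,g\rangle=\int f\overline g$. The spectrum of $f$ is the support of the distribution $\h f$. A dilation matrix is a real $d\times d$ matrix all of whose eigenvalues lie outside the closed unit disc.

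From now on $2<p<\infty$ and $1/p+1/q=1$. Functions may be complex-valued, but all our lower bounds are obtained on real functions. The letters $c$, $C$ denote positive constants that depend only on $p$ and $d$ and may change from line to line.

For $f\in L_p(\R^d)$ or $f\in L_p(\T^d)$, let
$$
\Delta_tf=f(\cdot+t)-f,\qquad \omega(f,h)_p=\sup_{|t|\le h}\|\Delta_tf\|_p .
$$

For a closed set $\Omega\subset\R^d$, let $E(f,\Omega)_p$ be the distance in $L_p(\R^d)$ from $f$ to the functions with spectrum in $\Omega$. The Jackson constant is
$$
\K_p(\Omega,h)=\sup_{f\ne0}\frac{E(f,\Omega)_p}{\omega(f,h)_p}.
$$
It does not increase when $\Omega$ or $h$ grows, it is invariant under rotations of $\Omega$, and $\K_p(\lambda\Omega,h/\lambda)=\K_p(\Omega,h)$ for $\lambda>0$.

Denote by $\mathcal A_\sigma$ the class of closed sets $\Omega$ such that
$$
B_\sigma\subset\Omega\subset\{\xi:|(\xi,e)|\le\sigma\}\quad\text{for some unit vector } e .
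$$
Every origin-symmetric convex body with inradius $\sigma$ belongs to $\mathcal A_\sigma$. For $\Omega\in\mathcal A_\sigma$, the natural parameter is $\tau=2\pi\sigma h$.

In the periodic case, $\Gamma$ is always a finite subset of $\Z^d$ containing $0$. By $E(f,\Gamma)_p$ we denote the distance in $L_p(\T^d)$ from $f$ to the trigonometric polynomials with frequencies in $\Gamma$. The supremum of $E(f,\Gamma)_p/\omega(f,h)_p$ over nonconstant $f$ is denoted by $\K_p^*(\Gamma,h)$. For $d=1$ we put $\Gamma_n=\{-n,\dots,n\}$. If $S_\Gamma g=\sum_{k\in\Gamma}\h g(k)e^{2\pi i(k,\cdot)}$, then H\"older's inequality gives
\begin{equation}\label{dual}
|\langle f,g-S_\Gamma g\rangle|\le E(f,\Gamma)_p\,\|g-S_\Gamma g\|_q .
\end{equation}

\section{Preliminary results}

The first statement is Berdyshev's bound~\eqref{Berd} for $p>2$. We include the short proof, since our construction starts from it.

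\begin{prop}\label{prBer}
For all $\Gamma$ and $h>0$, we have $\K_p^*(\Gamma,h)\ge2^{-1/p}$.
\end{prop}

{\bf Proof.} Let $f=g=\chi_S$, where $\mes S=\eps$. Then $\|S_\Gamma g\|_\infty=O(\eps)$, and~\eqref{dual} gives $E(f,\Gamma)_p\ge(1-o(1))\eps^{1/p}$ as $\eps\to0$. On the other hand, $\omega(f,h)_p^p\le2\eps$.~$\Diamond$

\medskip

The next statement is a standard transference argument. It allows us to prove lower bounds on the circle only.

\begin{prop}\label{prTr}
Let $n\in\N$, $h>0$, and let $\Omega\subset\{\xi\in\R^d:|\xi_1|\le n\}$ be closed. Then $\K_p(\Omega,h)\ge\K_p^*(\Gamma_n,h)$.
\end{prop}

{\bf Proof.} Let $F\in L_p(\T)$ be nonconstant. By the Hahn--Banach theorem, there is $G\in L_q(\T)$ such that $\|G\|_q\le1$, $\h G=0$ on $\Gamma_n$, and $\langle F,G\rangle=E(F,\Gamma_n)_p$. Take a real $\theta\in C_0^\infty(\R^d)$ and a real Schwartz function $\zeta$ with compact spectrum such that $\|\theta\|_p=\|\zeta\|_q=1$. Put
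$$
f_L(x)=F(x_1)\theta(x/L),\qquad g_L(x)=G(x_1)\zeta(x/L).
$$
For large $L$, the spectrum of $g_L$ lies in $\{|\xi_1|\ge n+1/2\}$. Choose a real even Schwartz function on $\R$ whose Fourier transform equals $1$ near $[-n,n]$ and is supported in $(-n-1/2,n+1/2)$. Convolution with it in the variable $x_1$ annihilates $g_L$ and reproduces the functions with spectrum in $\Omega$. Hence $g_L$ is orthogonal to these functions, and
$$
|\langle f_L,g_L\rangle|\le E(f_L,\Omega)_p\|g_L\|_q .
$$

If $\psi$ is continuous and rapidly decreasing and $H\in L_1(\T)$, then convergence of Riemann sums gives
$$
L^{-d}\int_{\R^d}H(x_1)\psi(x/L)\,dx=\int_\T H\int_{\R^d}\psi+o(1)\|H\|_1,\qquad L\to\infty,
$$
where $o(1)$ does not depend on $H$. Also, uniformly in $|t|\le h$, the function $\Delta_tf_L$ differs from $\Delta_{t_1}F(x_1)\theta(x/L)$ by $O(L^{d/p-1})$ in $L_p$. Therefore
\begin{gather*}
L^{-d}\langle f_L,g_L\rangle\to E(F,\Gamma_n)_p\int\theta\zeta,\qquad L^{-d/q}\|g_L\|_q\to\|G\|_q,\\
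\limsup_{L\to\infty}L^{-d/p}\omega(f_L,h)_p\le\omega(F,h)_p .
\end{gather*}
Functions with compact spectrum are dense in $L_q$, so $\int\theta\zeta$ can be made arbitrarily close to $1$. The assertion follows.~$\Diamond$

\section{Auxiliary results}

We begin with two lemmas for the lower bounds. The first one contains the main construction.

\begin{lem}\label{lemCloud}
Let $h>0$, and let $\rho,u$ be real measurable functions on $\T^d$ such that $|\rho|\le1$, $|u|\le1$, $\h\rho=0$ on $\Gamma$, and
\begin{equation}\label{eta}
\eta:=\min_{|t|\le h}\frac12\int_{\T^d}\rho(x)\big(u(x+t)+u(x-t)\big)\,dx>0 .
\end{equation}
Then $\K_p^*(\Gamma,h)>2^{-1/p}$. If, in addition,
\begin{equation}\label{flat}
u(x+t)=u(x)\quad\text{whenever } \rho(x)\ne0 \text{ and } |t|\le h,
\end{equation}
then
\begin{equation}\label{cloudq}
\K_p^*(\Gamma,h)\ge2^{-1/p}+c\,\eta^{p/(p-2)}\qquad\text{and}\qquad\liminf_{p\to\infty}\K_p^*(\Gamma,h)\ge1+\frac\eta8 .
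\end{equation}
\end{lem}

{\bf Proof.} Put $a=\|\rho\|_1$ and $b=\int\rho u$. Taking $t=0$ in~\eqref{eta}, we see that $\eta\le b\le a\le1$. Fix $\eps,A\in(0,1]$, to be chosen later, and let $\rho_\pm=\max\{\pm\rho,0\}$.

Divide $\T^d$ into small equal cubes. In each cube $I$, choose a subset of $I\cap\{\rho_\pm>0\}$ of measure $\eps\int_I\rho_\pm$. As the cubes shrink, we obtain sets $S_k^\pm\subset\{\rho_\pm>0\}$ such that
$$
\chi_{S_k^\pm}\to\eps\rho_\pm\quad\text{weakly$^*$ in } L_\infty(\T^d),\qquad k\to\infty .
$$
This convergence is uniform on compact subsets of $L_1(\T^d)$, in particular on the set of all translates of a fixed function. Thus, choosing $S_k^-$ after $S_k^+$ and from a sufficiently fine partition, we can also ensure that
\begin{equation}\label{coll}
\mes\big(S_k^-\cap(S_k^++t)\big)\le\eps\mes S_k^++\frac1k\le\eps^2+\frac1k\qquad\text{for all } t .
\end{equation}
Set
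$$
g_k=\chi_{S_k^+}-\chi_{S_k^-},\qquad f_k=g_k+Au .
$$
Then $g_k$ takes only the values $0,\pm1$, we have $\|g_k\|_1=\eps a$, and $g_k\to\eps\rho$ weakly$^*$.

First we estimate the best approximation of $f_k$. Since $\h\rho=0$ on $\Gamma$, the polynomials $S_\Gamma g_k$ tend to zero uniformly. Moreover, $\langle f_k,g_k\rangle\to\eps(a+Ab)$ and $\|g_k\|_q=(\eps a)^{1/q}$. By~\eqref{dual},
\begin{equation}\label{Elow}
\liminf_{k\to\infty}E(f_k,\Gamma)_p\ge(\eps a)^{1/p}\Big(1+\frac{Ab}a\Big).
\end{equation}
By Bernoulli's inequality,
\begin{equation}\label{Elow2}
2\liminf_{k\to\infty}E(f_k,\Gamma)_p^p\ge Z:=2\eps a+2p\,\eps Ab .
\end{equation}

Next we estimate the modulus of continuity. For $r\in\{0,\pm1,\pm2\}$ and $s\in[-2,2]$, we have
$$
|r+s|^p\le|r|+p\,rs+C|r|s^2+|s|^p+C\chi_{\{\pm2\}}(r).
$$
Indeed, this is trivial for $r=0$ and $r=\pm2$, and it follows from Taylor's formula for $r=\pm1$. We apply this inequality with $r=\Delta_tg_k(x)$ and $s=A\Delta_tu(x)$, $|t|\le h$, and integrate in $x$. The five terms are bounded as follows.

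\begin{itemize}
\item The first gives at most $2\eps a$.
\item For the second, uniformly in $|t|\le h$,
$$
\int\Delta_tg_k\,\Delta_tu=\int g_k(x)\big(2u(x)-u(x+t)-u(x-t)\big)\,dx\le2\eps(b-\eta)+o(1).
$$
\item The third gives at most $C\eps A^2$. Under condition~\eqref{flat} it vanishes, because then $\Delta_tg_k\cdot\Delta_tu\equiv0$.
\item The fourth gives at most $(2A)^p$.
\item By~\eqref{coll}, the set $\{|\Delta_tg_k|=2\}$ has measure at most $2\eps^2+2/k$.
\end{itemize}

Put $\beta=0$ if~\eqref{flat} holds and $\beta=1$ otherwise. We have proved that, with some $C_1=C_1(p)\ge1$,
\begin{equation}\label{omup}
\limsup_{k\to\infty}\omega(f_k,h)_p^p\le Z-2p\,\eps A\eta+C_1\big(\beta\eps A^2+A^p+\eps^2\big).
\end{equation}

Now let $A$ be the largest number satisfying
$$
A^{p-2}\le\eta^2/C_1^2\qquad\text{and}\qquad\beta A\le\eta/C_1,
$$
and let $\eps=A\eta/C_1$. Here the assumption $p>2$ is essential. Then $\eps,A\in(0,1]$, and each of the numbers $C_1\beta\eps A^2$, $C_1A^p$, $C_1\eps^2$ is at most $\eps A\eta$. Since $2p>4$, the right-hand side of~\eqref{omup} is at most $Z-\eps A\eta$. Also, $Z\le2(1+p)\eps$. Together with~\eqref{Elow2}, this yields
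$$
2\,\K_p^*(\Gamma,h)^p\ge\frac Z{Z-\eps A\eta}\ge1+\frac{A\eta}{2(1+p)} .
$$
This proves the strict inequality. If $\beta=0$, then $A=(\eta/C_1)^{2/(p-2)}$, and we get the first estimate in~\eqref{cloudq}.

For the second estimate, we use once more that $\Delta_tg_k\cdot\Delta_tu\equiv0$ under~\eqref{flat}. Hence
$$
\limsup_{k\to\infty}\omega(f_k,h)_p^p\le2\eps a+2^{p+1}\eps^2+(2A)^p .
$$
For $A=1/8$ and $\eps=3^{-p}$, the right-hand side equals $\eps\big(2a+2(2/3)^p+(3/4)^p\big)$. It remains to use~\eqref{Elow} and the inequality $b/a\ge\eta$, and to let $p\to\infty$.~$\Diamond$

\medskip

A pair $\rho,u$ satisfying~\eqref{flat} is obtained by duality from approximation of the sign function on two intervals. Precise asymptotics for that problem were found by Eremenko and Yuditskii~\cite{EY}. An elementary estimate suffices here.

\begin{lem}\label{lemSign}
Let $\tau\ge10$, $n=\lceil\tau^2\rceil$, and $h=\tau/(2\pi n)$. There exist functions $\rho,u$ on $\T$ that satisfy all assumptions of Lemma~\ref{lemCloud}, including~\eqref{flat}, with $\Gamma=\Gamma_n$ and
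$$
\eta\ge c\,\tau^{-3}e^{-\tau}.
$$
These functions and the constant $c$ do not depend on $p$.
\end{lem}

{\bf Proof.} Let
$$
u(x)=\sgn\sin2\pi x,\qquad F_r=\{x\in\T:\dist(x,\tfrac12\Z)\ge r\},\qquad\gamma=\frac1n,\qquad b=h+2\gamma .
$$
Let $P$ be a real trigonometric polynomial of degree at most $n$, and let $\delta=\max_{F_b}|u-P|$. The polynomial
$$
R(x)=\tfrac12\big(P(x+\gamma)-P(x-\gamma)+P(-x+\gamma)-P(-x-\gamma)\big)
$$
is even, so it is an algebraic polynomial of degree at most $n$ in $\cos2\pi x$. We have $|R|\le2\delta$ on the set
$$
F_{b+\gamma}=\{x:|\cos2\pi x|\le\cos y\},\qquad y=2\pi(b+\gamma)=\frac{\tau+6\pi}n\le\frac12 .
$$
By the extremal property of the Chebyshev polynomial $T_n$, it follows that $\|R\|_\infty\le2\delta\,T_n(1/\cos y)$. Further,
$$
T_n(1/\cos y)=\cosh\Big(n\int_0^y\frac{ds}{\cos s}\Big)\le e^{n(y+y^3)}\le Ce^\tau .
$$
Take $k=\lceil b/\gamma\rceil\le C\tau$. Then $\pm k\gamma\in F_b$ and $u(\pm k\gamma)=\pm1$, whence
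$$
2-2\delta\le P(k\gamma)-P(-k\gamma)=\sum_{l=0}^{k-1}R\big((k-1-2l)\gamma\big)\le C\tau e^\tau\delta .
$$
Thus $\delta\ge c\,\tau^{-1}e^{-\tau}$ for every $P$.

By the Hahn--Banach theorem in $C(F_b)$, there is a real measure $\nu$ on $F_b$ of total variation $1$ such that $\h\nu=0$ on $\Gamma_n$ and $\int u\,d\nu\ge c\,\tau^{-1}e^{-\tau}$. Put $\rho(x)=\nu([x-\gamma,x+\gamma])$. Then $|\rho|\le1$ and $\h\rho=0$ on $\Gamma_n$. Since $\rho=0$ outside $F_{h+\gamma}$, condition~\eqref{flat} holds. Finally,
$$
\eta=\int\rho u=2\gamma\int u\,d\nu\ge c\,\tau^{-3}e^{-\tau}.\qquad\Diamond
$$

We turn to the tools for the upper bound. Without the term containing $D$, inequality~\eqref{stab} below is known; see~\cite{WW,IS}. The Fourier representation of moments used in the proof is classical, cf.~\cite{BE}.

\begin{lem}\label{lemStab}
Let $X$ be a complex random variable with $\E X=0$ and $N=\E|X|^p<\infty$. Let $X'$ be an independent copy of $X$, and let
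$$
D=\sup_{\lambda>0}\lambda^p\,\Prob(|X|>\lambda)^2 .
$$
Then, with some $c_0=c_0(p)>0$,
\begin{equation}\label{stab}
N+c_0D\le\frac12\,\E|X-X'|^p .
\end{equation}
Moreover,
\begin{equation}\label{mom}
\E|X|\le CD^{1/p},\qquad\E|X|^{p-1}\le CD^{1/p}N^{1-2/p}.
\end{equation}
\end{lem}

{\bf Proof.} Identify $\mathbb C$ with $\R^2$. Put $Y=|X|^{p-2}X$, $Y'=|X'|^{p-2}X'$, and $\Phi(t)=\E e^{i(t,Y)}$. Note that $\E|Y|^q=N$. Since $1<q<2$, there is $\kappa=\kappa(q)>0$ such that
$$
|y|^q=\kappa\int_{\R^2}\frac{1-\cos(t,y)}{|t|^{2+q}}\,dt,\qquad y\in\R^2 .
$$
Consequently,
$$
J:=2\E|Y|^q-\E|Y-Y'|^q=\kappa\int_{\R^2}\frac{|1-\Phi(t)|^2}{|t|^{2+q}}\,dt .
$$
If $|y|>s>0$, then the mean value of $1-\cos(t,y)$ over the disc $|t|\le1/s$ is at least an absolute positive constant. Therefore the mean value of $1-\operatorname{Re}\Phi$ over this disc is at least $c\,\Prob(|Y|>s)$. By the Cauchy--Schwarz inequality,
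$$
J\ge c\,s^q\,\Prob(|Y|>s)^2 .
$$
Taking $s=\lambda^{p-1}$, we get $J\ge cD$.

Since $\E X=0$, Young's inequality gives
$$
2N=\E(X-X',Y-Y')\le\frac1p\,\E|X-X'|^p+\frac1q(2N-J).
$$
Thus $N+\frac p{2q}J\le\frac12\E|X-X'|^p$, and~\eqref{stab} follows.

To prove~\eqref{mom}, we may assume that $D>0$. We have $\Prob(|X|>\lambda)\le\min\{1,D^{1/2}\lambda^{-p/2}\}$. As $p/2>1$, integration in $\lambda$ gives the first estimate. Similarly, for any $s>0$,
$$
\E|X|^{p-1}\le(p-1)\int_0^s\lambda^{p-2}D^{1/2}\lambda^{-p/2}\,d\lambda+\frac Ns\le CD^{1/2}s^{p/2-1}+\frac Ns .
$$
The choice $s=N^{2/p}D^{-1/p}$ gives the second estimate.~$\Diamond$

\medskip

Our averaging kernel will be the convolution square of a Kaiser--Bessel window, see~\cite{Lew}.

\begin{lem}\label{lemKer}
There exists $\tau_0=\tau_0(d)\ge10$ such that for every $\tau\ge\tau_0$ one can find a continuous even function $w\ge0$ and a real even Schwartz function $\vp$ with the following properties.

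\smallskip
\noindent{\rm(i)} $\int w=1$, $\supp w\subset B_{\tau/(2\pi)}$, and $w\ge\tau^{-C}$ on $B_{1+\sqrt d}$.

\smallskip
\noindent{\rm(ii)} $\supp\h\vp\subset B_{1/2}$.

\smallskip
\noindent{\rm(iii)} If $W=w*w$ and $T(x,y)=\sum_{k\in\Z^d}\vp(x+k)W(y+k)-W(x-y)$, then
\begin{equation}\label{Tker}
\int_{\R^d}T(x,y)\,dy=0,\qquad|T(x,y)|\le\frac{\tau^Ce^{-\tau}}{(1+|x-y|)^{d+2}} .
\end{equation}
\end{lem}

{\bf Proof.} For $\nu\ge0$, consider the entire function
$$
\Lambda_\nu(z)=\sum_{k=0}^\infty\frac{z^k}{4^kk!\,\Gamma(k+\nu+1)},
$$
where $\Gamma(\cdot)$ is Euler's function. Clearly, $\Lambda_\nu'=\frac14\Lambda_{\nu+1}$. In terms of Bessel functions, $\Lambda_\nu(-r^2)=(r/2)^{-\nu}J_\nu(r)$ and $\Lambda_\nu(r^2)=(r/2)^{-\nu}I_\nu(r)$. Hence, with constants depending on $\nu$,
\begin{equation}\label{Bes}
|\Lambda_\nu(-r^2)|\le C(1+r)^{-\nu}\quad(r\ge0),\qquad\Lambda_\nu(r^2)\asymp r^{-\nu-1/2}e^r\quad(r\ge1).
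\end{equation}
We also need the Fourier transform of the Bochner--Riesz multiplier:
$$
\int_{B_1}(1-|x|^2)^\mu e^{-i(x,y)}dx=\pi^{d/2}\Gamma(\mu+1)\Lambda_{\mu+d/2}(-|y|^2).
$$

Let $\mu=2d+3$, $\nu=\mu+d/2$, $\alpha=\tau/2-1$, and
$$
v(x)=(1-|x|^2)_+^\mu\,\Lambda_\mu\big(\alpha^2(1-|x|^2)\big).
$$
Termwise integration and Taylor's formula give
$$
\int v(x)e^{-i(x,y)}dx=\pi^{d/2}\sum_{k=0}^\infty\frac{\alpha^{2k}}{4^kk!}\Lambda_{\nu+k}(-|y|^2)=\pi^{d/2}\Lambda_\nu(\alpha^2-|y|^2).
$$
Let $w$ be the multiple of $v(2\pi x/\tau)$ with integral $1$. Then
$$
\h w(\xi)=\frac{\Lambda_\nu(\alpha^2-\tau^2|\xi|^2)}{\Lambda_\nu(\alpha^2)} .
$$
The function $w$ is radially nonincreasing and supported in $B_{\tau/(2\pi)}$, so $w(0)\ge c\tau^{-d}$. By~\eqref{Bes}, we have $w\ge c\,w(0)$ on $B_{1+\sqrt d}$ for large $\tau$. This proves~(i).

If $|\xi|\ge1/2-1/\tau$, then $\tau^2|\xi|^2-\alpha^2\ge0$ and $1+\tau^2|\xi|^2-\alpha^2\ge c(1+|\xi|)^2$. So, by~\eqref{Bes}, for such $\xi$ and all derivatives $\partial^\beta$ of order at most $d+2$,
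\begin{equation}\label{wdec}
|\partial^\beta\h w(\xi)|\le\tau^Ce^{-\tau/2}(1+|\xi|)^{d+2-\nu}\le\tau^Ce^{-\tau/2}(1+|\xi|)^{-d-1}.
\end{equation}

Choose a real radial $\h\vp\in C_0^\infty$ that equals $1$ for $|\xi|\le1/2-1/\tau$, vanishes for $|\xi|\ge1/2-1/(2\tau)$, and whose derivatives of order at most $d+2$ are bounded by $\tau^C$. Then (ii) holds, and $|\vp(x)|\le\tau^C(1+|x|)^{-d-2}$. By the Poisson formula, $\sum_k\vp(x+k)=1$, which gives the first relation in~\eqref{Tker}.

Put $W_1=W-W*\vp$ and $W_2=W-W*\vp*\vp$. Their Fourier transforms $(1-\h\vp)\h w^2$ and $(1-\h\vp^2)\h w^2$ vanish for $|\xi|\le1/2-1/\tau$. Thus~\eqref{wdec} implies
\begin{equation}\label{W12}
|W_1(x)|+|W_2(x)|\le\tau^Ce^{-\tau}(1+|x|)^{-d-2}.
\end{equation}
The spectrum of the function $z\mapsto\vp(x+z)\,(W*\vp)(y+z)$ lies in the open unit ball. By the Poisson formula, its sum over $\Z^d$ equals its integral, which is $(W*\vp*\vp)(x-y)$. Therefore
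$$
T(x,y)=\sum_{k\in\Z^d}\vp(x+k)W_1(y+k)-W_2(x-y),
$$
and the second relation in~\eqref{Tker} follows from~\eqref{W12}.~$\Diamond$

\section{Main results}

We first estimate the error of the Kantorovich--Kotelnikov operators generated by the functions of Lemma~\ref{lemKer}. Note that these functions do not depend on $p$ or $M$.

\begin{theo}\label{thKK}
Let $2<p<\infty$. There exist $\tau_1$ and $C$, depending only on $p$ and $d$, with the following property. Let $\tau\ge\tau_1$, and let $\vp$ and $\w\vp=W$ be as in Lemma~\ref{lemKer}. Then, for every dilation matrix $M$, every $j\in\Z$, and every $f\in L_p(\R^d)$,
\begin{equation}\label{KKest}
\|f-Q_j(f,\vp,\w\vp)\|_p\le\Big(2^{-1/p}+\tau^Ce^{-\frac p{p-2}\tau}\Big)\,\omega\Big(f,\frac\tau\pi\|M^{-j}\|\Big)_p .
\end{equation}
\end{theo}

{\bf Proof.} Passing to the function $f(M^{-j}\cdot)$, we may assume that $j=0$. Write $Qf=Q_0(f,\vp,W)$ and $\omega=\omega(f,\tau/\pi)_p$. Then
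$$
Qf=W*f+Tf,\qquad Tf(x)=\int_{\R^d}T(x,y)f(y)\,dy .
$$

For $z\in\R^d$, equip $\R^d$ with the probability measure $w(x-z)\,dx$. Let $\bar f(z)=(w*f)(z)$ be the mean of $f$ with respect to this measure, and regard $X_z=f-\bar f(z)$ as a random variable. Let $N(z)$ and $D(z)$ be the corresponding quantities from Lemma~\ref{lemStab}, and put
$$
\ell(z)=\E|X_z|,\qquad\mathcal N=\int_{\R^d}N(z)\,dz,\qquad\mathcal D=\int_{\R^d}D(z)\,dz .
$$
We have $\int w(x-z)w(y-z)\,dz=W(x-y)$, and $W$ is a probability density supported in $B_{\tau/\pi}$. Hence, integrating~\eqref{stab} in $z$, we obtain
\begin{equation}\label{budget}
\mathcal N+c_0\mathcal D\le\frac12\int_{\R^d}\|\Delta_tf\|_p^p\,W(t)\,dt\le\frac12\,\omega^p .
\end{equation}

Let us show that the term $Tf$ is controlled by $\mathcal D$ alone. More precisely, for
$$
H(z)=\max_{|x-z|\le\tau/(2\pi)}|Tf(x)|
$$
we claim that
\begin{equation}\label{Hest}
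\|H\|_p\le\delta\,\mathcal D^{1/p},\qquad\text{where}\quad\delta=\tau^Ce^{-\tau}.
\end{equation}

Fix $z$, and let $I_k=z+k+[-1/2,1/2]^d$, $k\in\Z^d$. If $l\in\Z^d$ and $|k-l|\le1$, then $I_k\subset z+l+B_{1+\sqrt d}$. So Lemma~\ref{lemKer}(i) gives
$$
\int_{I_k}|f-\bar f(z+l)|\le\tau^C\ell(z+l).
$$
In particular, for such $k$ and $l$,
$$
|\bar f(z+k)-\bar f(z+l)|\le\tau^C\big(\ell(z+k)+\ell(z+l)\big).
$$
Join $0$ to $k$ by a lattice path $\Pi_k$ with unit steps and at most $C(1+|k|)$ vertices, chosen independently of $z$. Summing along this path, we get
$$
\int_{I_k}|f-\bar f(z)|\le\tau^C\sum_{l\in\Pi_k}\ell(z+l).
$$
By~\eqref{Tker}, we have $Tf(x)=\int T(x,y)(f(y)-\bar f(z))\,dy$. If $|x-z|\le\tau/(2\pi)$ and $y\in I_k$, then $1+|k|\le C\tau(1+|x-y|)$. Therefore
$$
H(z)\le\tau^Ce^{-\tau}\sum_{k\in\Z^d}(1+|k|)^{-d-2}\sum_{l\in\Pi_k}\ell(z+l).
$$
By Minkowski's inequality, $\|H\|_p\le\tau^Ce^{-\tau}\|\ell\|_p$. Now~\eqref{Hest} follows from the first estimate in~\eqref{mom}.

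Next, observe that
$$
f(x)-Qf(x)=\int_{\R^d}\big(f(x)-\bar f(z)-Tf(x)\big)\,w(x-z)\,dz .
$$
We apply Jensen's inequality, integrate in $x$, and use the bound $(r+s)^p\le r^p+C(r^{p-1}s+s^p)$ for $r,s\ge0$. This gives
$$
\|f-Qf\|_p^p\le\int_{\R^d}\E\big(|X_z|+H(z)\big)^pdz\le\mathcal N+C\int_{\R^d}\big(H(z)\,\E|X_z|^{p-1}+H(z)^p\big)\,dz .
$$
By the second estimate in~\eqref{mom}, H\"older's inequality, and~\eqref{Hest},
$$
\|f-Qf\|_p^p\le\mathcal N+C\delta\,\mathcal D^{2/p}\mathcal N^{1-2/p}+C\delta^p\mathcal D .
$$
Young's inequality with the exponents $p/2$ and $p/(p-2)$ shows that the middle term is at most $\frac{c_0}2\mathcal D+C\delta^{p/(p-2)}\mathcal N$. If $\tau_1$ is large enough, then the last term is at most $\frac{c_0}2\mathcal D$. Thus, by~\eqref{budget},
$$
\|f-Qf\|_p^p\le\mathcal N+c_0\mathcal D+C\delta^{p/(p-2)}\mathcal N\le\frac12\big(1+C\delta^{p/(p-2)}\big)\,\omega^p,
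$$
which implies~\eqref{KKest}.~$\Diamond$

\medskip

We can now prove our principal result.

\begin{theo}\label{thMain}
Let $2<p<\infty$, $\Omega\in\mathcal A_\sigma$, $h>0$, and $\tau=2\pi\sigma h$. Then
$$
\K_p(\Omega,h)>2^{-1/p}.
$$
Moreover, there exist positive constants $c$, $C$, and $\tau_1$, depending only on $p$ and $d$, such that for $\tau\ge\tau_1$
\begin{equation}\label{two}
c\,\tau^{-\frac{3p}{p-2}}\,e^{-\frac p{p-2}\tau}\le\K_p(\Omega,h)-2^{-1/p}\le\tau^C\,e^{-\frac p{p-2}\tau}.
\end{equation}
\end{theo}

{\bf Proof.} Let $\tau\ge10$ and $n=\lceil\tau^2\rceil$. After a rotation and a dilation, we may assume that $\sigma=n$, $\Omega\subset\{|\xi_1|\le n\}$, and $h=\tau/(2\pi n)$. By Proposition~\ref{prTr} and Lemmas~\ref{lemCloud} and~\ref{lemSign},
$$
\K_p(\Omega,h)\ge\K_p^*(\Gamma_n,h)\ge2^{-1/p}+c\,(\tau^{-3}e^{-\tau})^{p/(p-2)} .
$$
This is the lower bound in~\eqref{two}. Since $\K_p(\Omega,h)$ is nonincreasing in $h$, the strict inequality holds for all $h>0$.

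For the upper bound, we dilate so that $\sigma=1/2$ and $h=\tau/\pi$. The coefficients of the series $Q_0(f,\vp,W)$ belong to $\ell_p$, so the series converges in $L_p$. The spectrum of its sum lies in $B_{1/2}\subset\Omega$. It remains to apply Theorem~\ref{thKK} with $j=0$.~$\Diamond$

\begin{rem}
{\rm The spectrum of $Q_j(f,\vp,W)$ lies in the ellipsoid $M^{*j}B_{1/2}$, where $M^*$ is the transpose of $M$. This ellipsoid belongs to $\mathcal A_\sigma$ with $\sigma=1/(2\|M^{-j}\|)$. For $h=\frac\tau\pi\|M^{-j}\|$ we then have $2\pi\sigma h=\tau$. Hence, for every $M$ and $j$, neither the term $2^{-1/p}$ nor the exponent $p/(p-2)$ in~\eqref{KKest} can be improved by any method with this spectrum, linear or not.}
\end{rem}

On the torus, we can describe exactly when Berdyshev's bound is attained. The ``if'' part of the next theorem is known (see~\cite{IS}).

\begin{theo}\label{thTorus}
Let $2<p<\infty$, $h>0$, and let $\Gamma\subset\Z^d$ be a finite set containing $0$. Then $\K_p^*(\Gamma,h)=2^{-1/p}$ if and only if $h\ge\sqrt d/2$, that is, if and only if $B_h$ covers the whole torus.
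\end{theo}

{\bf Proof.} Let $h\ge\sqrt d/2$. Applying~\eqref{stab} to $X=f-\h f(0)$ on the probability space $\T^d$, we get
$$
E(f,\Gamma)_p^p\le\|f-\h f(0)\|_p^p\le\frac12\int_{\T^d}\|\Delta_tf\|_p^p\,dt\le\frac12\,\omega(f,h)_p^p .
$$
Together with Proposition~\ref{prBer}, this gives the equality.

Now let $h<\sqrt d/2$. Enlarging $\Gamma$ does not increase the constant, so we may assume that $\Gamma=-\Gamma$. Choose $\gamma\in(0,1/2)$ with $h+\gamma<\sqrt d/2$. The set $U$ of points of $\T^d$ at distance greater than $h+\gamma$ from $0$ is open and nonempty. Hence $\int_UPR$ is an inner product on the space of real trigonometric polynomials with frequencies in $\Gamma$. So this space contains a polynomial $R$ such that
$$
\int_UPR=\int_{\T^d}P\qquad\text{for all } P \text{ in the space}.
$$
Put $\rho=\kappa(1-\chi_UR)$, where $\kappa>0$ is so small that $|\rho|\le1$, and let $u$ be the characteristic function of $B_\gamma$ on $\T^d$. Then $\h\rho=0$ on $\Gamma$, and $\rho=\kappa$ on $B_{h+\gamma}$. Thus~\eqref{eta} holds with $\eta=\kappa\mes B_\gamma$. By Lemma~\ref{lemCloud}, $\K_p^*(\Gamma,h)>2^{-1/p}$.~$\Diamond$

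\section{Special cases}

I. We return to the classical setting of $2\pi$-periodic functions of one variable.

\begin{coro}\label{coTrig}
Let $2<p<\infty$.

\smallskip
\noindent{\rm(i)} For any $n\in\N$ and $\delta>0$, the inequality
$$
E_{n-1}(f)_p\le2^{-1/p}\,\omega(f,\delta)_p
$$
holds for all $f\in L_p$ if and only if $\delta\ge\pi$.

\smallskip
\noindent{\rm(ii)} Let $K_p(\tau)$ be the least constant such that $E_n(f)_p\le K_p(\tau)\,\omega(f,\tau/n)_p$ for all $f\in L_p$ and $n\in\N$. Then
$$
K_p(\tau)=2^{-1/p}+\exp\Big(-\frac p{p-2}\,\tau+O(\log\tau)\Big),\qquad\tau\to\infty .
$$
\end{coro}

{\bf Proof.} Assertion (i) is Theorem~\ref{thTorus} for $d=1$. In (ii), we have $K_p(\tau)=\sup_n\K_p^*(\Gamma_n,\tau/(2\pi n))$. The upper bound follows from Proposition~\ref{prTr} and Theorem~\ref{thMain} with $\Omega=[-n,n]$. The lower bound follows from Lemmas~\ref{lemCloud} and~\ref{lemSign}.~$\Diamond$

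\medskip

Combining (i) with~\cite{Korn,Ch1,Ch2}, we see that inequality~\eqref{Jack} holds for some fixed $\tau$ with the constant from~\eqref{Berd} if and only if $1\le p\le2$ or $p=\infty$.

\bigskip

II. By Korneichuk's theorem, the constant in the uniform norm is at most $1$ for $\tau\ge\pi$. This does not carry over to large finite $p$, however large $\tau$ is.

\begin{coro}\label{coLarge}
For every $\tau>0$, we have $\liminf_{p\to\infty}K_p(\tau)>1$. Likewise, $\liminf_{p\to\infty}\K_p(\Omega,h)>1$ for all $\Omega\in\mathcal A_\sigma$ and $h>0$.
\end{coro}

{\bf Proof.} By monotonicity, we may assume that $\tau\ge10$, respectively $2\pi\sigma h\ge10$. The first assertion follows from Lemma~\ref{lemSign} and the second estimate in~\eqref{cloudq}. The second follows from the same two statements and Proposition~\ref{prTr}.~$\Diamond$

\bigskip

III. The optimal rate can also be reached with the classical Kotelnikov kernel
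$$
\sinc x=\prod_{i=1}^d\frac{\sin\pi x_i}{\pi x_i},
$$
if the averages are taken with a band-limited weight.

\begin{prop}
Let $\vp$ and $W$ be as in Lemma~\ref{lemKer}, and let $V=W*\vp$. Then estimate~\eqref{KKest} remains valid for the operators $Q_j(f,\sinc,V)$.
\end{prop}

{\bf Proof.} The function $V$ is even, and $V*f\in L_p$ has spectrum inside the open cube $(-1/2,1/2)^d$. By the Kotelnikov formula in $L_p$,
$$
Q_0(f,\sinc,V)=\sum_{k\in\Z^d}(V*f)(-k)\sinc(\cdot+k)=V*f=W*f-W_1*f .
$$
Since $\int W_1=0$ and~\eqref{W12} holds, the kernel $T(x,y)=-W_1(x-y)$ satisfies~\eqref{Tker}. No other property of $T$ was used in the proof of Theorem~\ref{thKK}.~$\Diamond$

\bigskip

IV. Theorem~\ref{thMain} determines the excess over $2^{-1/p}$ up to a power of $\tau$. For example, the excess is $e^{-3\tau}$ in $L_3$ and $e^{-2\tau}$ in $L_4$, up to such a factor. The exact power of $\tau$ is not found here, and we do not treat the analogous problem for moduli of smoothness of higher order.

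\end{document}
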